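\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sln}{\mathfrak{sl}_n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[Gradings on block-triangular matrices: a short proof]{A short proof of the classification of group gradings on the Lie algebra of block-triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Kochetov and F. Yasumura classified the gradings by arbitrary groups on the Lie algebra of traceless upper block-triangular matrices over an algebraically closed field of characteristic $0$. They showed that the support always generates an abelian group, and that the gradings by an abelian group $G$ correspond to certain $(\Z\times G)$-gradings on $\sln$.

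We give a short proof of both statements, valid over any field of characteristic $0$, and recover the list of isomorphism classes in the algebraically closed case. The proof uses no Levi decomposition, no description of the automorphism group of the block-triangular algebra, and no induction on the number of blocks.
\end{abstract}
\maketitle

\section{Introduction}

The traceless upper block-triangular matrices of a given shape form a parabolic subalgebra $P$ of $\sln$. When all blocks have size $1$, the group gradings were determined by P. Koshlukov and F. Yasumura \cite{KoY2017}, who later shortened their arguments and treated all fields \cite{KoY2021}. For blocks of arbitrary size, the classification is due to M. Kochetov and F. Yasumura \cite[Theorems 15 and 24, Corollary 17]{KY2019}. Their proof starts from a graded Levi decomposition \cite{PRZ2013,Gord2016} and from the results of \cite{KoY2017}, and normalizes the grading by induction on the number of blocks. The normalized grading is then extended to $\sln$ by means of the description of automorphisms in \cite{Cecil}, and a further case analysis shows that the support is commutative.

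In this paper, we obtain the same classification from three observations. First, let $h\in P$ be the element that defines the grading by block diagonals. For any grading on $P$ by an abelian group, the neutral component of $h$ splits the filtration of $P$ just as $h$ does, and this replaces the normalization. Second, the Killing form dictates the degrees below the block diagonal, and its invariance shows that these degrees give a grading on $\sln$. Third, most ideals of $P$ contain their own centralizers, and this forces the support to be commutative. The reduction to $\sln$ is self-contained apart from basic facts about Lie algebras and characters. To list the isomorphism classes we then quote, as \cite{KY2019} does, the known list for $\sln$ itself. We do not consider the associative and Jordan algebras also studied there.

The statements, and the idea of comparing $G$-gradings on $P$ with $(\Z\times G)$-gradings on $\sln$, are those of \cite{KY2019}. Splitting a filtration by a derivation is a standard device for Carnot algebras, see Y. Cornulier \cite{Cor2016}. Recovering a $\Z$-graded simple Lie algebra from one half of it is a familiar theme in the theory of Tanaka prolongations \cite{Yam1993}, although we use no results of that theory. Our commutativity argument builds on the observation of E. Garc\'ia and M. G\'omez Lozano \cite{GG2011} that components of non-commuting degrees generate commuting ideals.

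Section \ref{prelim} fixes the notation. Gradings by abelian groups are classified in Section \ref{abelian} (Theorem \ref{main} and Corollary \ref{list}). Section \ref{support} shows that this covers all groups (Theorem \ref{comm}).

\section{Preliminaries on gradings and block-triangular matrices}\label{prelim}

All algebras are finite-dimensional over a field $\F$ of characteristic $0$. Let $G$ be a group with identity element $e$. A \emph{$G$-grading} on a Lie algebra $L$ is a decomposition $L=\bigoplus_{g\in G}L_g$ with $[L_g,L_{g'}]\subset L_{gg'}$. Its \emph{support} is the set of $g$ with $L_g\ne0$. A subspace is \emph{graded} if it is the sum of its intersections with the $L_g$. Two $G$-gradings on $L$ are \emph{isomorphic} if an automorphism of $L$ takes each component of the first onto the component of the same degree of the second. A homomorphism $G\to H$ turns a $G$-grading into an $H$-grading, called its \emph{coarsening}.

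Suppose $G$ is abelian and $L=\bigoplus_g L_g$ is any vector space decomposition. Let a character $\chi:G\to\F^\times$ act on $L_g$ as the scalar $\chi(g)$. If $\F$ is algebraically closed, the characters separate the elements of $G$, so the $L_g$ are their joint eigenspaces. Hence a subspace is graded if and only if it is invariant under all characters, and the decomposition is a grading if and only if all characters act as automorphisms. Being a graded subspace and being a grading can both be checked after extending scalars, so we may use these two tests over any $\F$ by passing to its algebraic closure.

Fix positive integers $n_1,\ldots,n_s$ with sum $n\ge2$, and divide $n\times n$ matrices into blocks of sizes $n_i\times n_j$. For $m\in\Z$, let $D_m$ be the space of traceless matrices supported on the blocks $(i,j)$ with $j-i=m$. Then $\sln=\bigoplus_m D_m$ is the \emph{natural $\Z$-grading}. Let $h$ be the diagonal matrix equal to the scalar $c-i$ on the $i$-th block, where $c$ is chosen to make the trace zero. The space $D_m$ is the eigenspace of $\ad h$ for the eigenvalue $m$. Put
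\[
J^m=\bigoplus_{k\ge m}D_k\quad(m\ge0),\qquad P=J^0,\qquad J=J^1.
\]
Thus $P$ is the algebra denoted by $U(\mathcal{F})_0$ in \cite{KY2019}. Since $h\in P$, every ideal of $P$ is the sum of its intersections with the $D_m$. We will use the following elementary facts.

\begin{enumerate}
\item[(a)] For $m\ge1$, we have $[D_1,D_m]=D_{m+1}$. Hence $D_0+D_1$ generates $P$, and $J^{m+1}=[J,J^m]$ for $m\ge1$.
\item[(b)] If square matrices $u$ and $v$ satisfy $uz=zv$ for all rectangular matrices $z$ of the appropriate size, then $u$ and $v$ are scalar, with the same eigenvalue. Hence, for $s>1$, no non-zero element of $D_0$ centralizes $D_1$. For every $s$, the centralizer of $P$ in $\sln$ is zero.
\item[(c)] The Killing form $K$ of $\sln$ is non-degenerate and invariant. In any grading, it pairs two components trivially unless their degrees are mutually inverse, because $\ad x\ad y$ otherwise shifts degrees and has trace zero. In particular, $K$ identifies $D_{-m}$ with the dual of the $D_0$-module $D_m$.
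\end{enumerate}

\begin{Lemma}\label{nil}
The ideals $J^m$ are invariant under all automorphisms of $P$. Consequently, they are graded in every grading on $P$ by an abelian group.
\end{Lemma}

\begin{proof}
By (a), it suffices to show that the nilpotent ideal $J$ contains every nilpotent ideal $I$, that is, $I\cap D_0=0$. The algebra $D_0$ is reductive, so its nilpotent ideal $I\cap D_0$ lies in its center, which consists of diagonal matrices. For $x\in I\cap D_0$, the operator $\ad x$ on $P$ is therefore both diagonalizable and nilpotent. So it is zero, and $x=0$ by (b).
\end{proof}

\section{Abelian case}\label{abelian}

In this section, $G$ is abelian and $G^\#=\Z\times G$.

\begin{Def}
A $G^\#$-grading on $\sln$ or on $P$ is \emph{admissible} if its component of degree $(m,g)$ lies in $D_m$, for all $m$ and $g$. An isomorphism class is \emph{admissible} if one of its members is.
\end{Def}

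For $\sln$, the definition in \cite{KY2019} asks only that the coarsening to $\Z$ be the natural grading on $P$. This is equivalent. Indeed, all derivations of $\sln$ are inner, so the coarsening is the eigenspace decomposition of some $\ad h'$. If $h'-h$ centralizes $P$, then $h'=h$ by (b).

We first show that the additional $\Z$-degree is always available on $P$.

\begin{Lemma}\label{split}
Coarsening along $G^\#\to G$ gives a bijection from the isomorphism classes of admissible $G^\#$-gradings on $P$ to the isomorphism classes of $G$-gradings on $P$.
\end{Lemma}

\begin{proof}
Identify the Lie algebra $\bigoplus_{m\ge0}J^m/J^{m+1}$ with $P$ by means of the projections $J^m\to D_m$. By Lemma \ref{nil}, a $G$-grading $\Gamma:P=\bigoplus_g P_g$ induces an admissible grading $\gr\Gamma$ on $P$, whose component of degree $(m,g)$ is the image of $J^m\cap P_g$ in $D_m$. By the same lemma, an isomorphism from $\Gamma$ to $\Gamma'$ induces one from $\gr\Gamma$ to $\gr\Gamma'$. If $\Gamma$ is the coarsening of an admissible grading $\Delta$, then $\gr\Gamma=\Delta$. This proves injectivity.

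For surjectivity, take any $\Gamma$ and let $h_e$ be the component of $h$ in $P_e$. If $x\in J^m\cap P_g$, then $[h,x]-mx\in J^{m+1}$. Since $J^{m+1}$ is graded, we may take the component of degree $g$ and obtain
\[
[h_e,x]-mx\in J^{m+1}.
\]
So $\ad h_e$ acts on $J^m/J^{m+1}$ as the scalar $m$. These scalars are distinct, hence $J^m=Q_m\oplus J^{m+1}$, where $Q_m$ is the eigenspace of $\ad h_e$ in $P$ for the eigenvalue $m$. As $\ad h_e$ is a derivation that preserves degrees, the $Q_m$ are graded and $[Q_k,Q_m]\subset Q_{k+m}$. Therefore, the projections $Q_m\to D_m$ add up to an automorphism of $P$, and it takes $\Gamma$ to the coarsening of $\gr\Gamma$.
\end{proof}

Next we pass from $P$ to $\sln$, beginning with a single automorphism.

\begin{Lemma}\label{extend}
Let $\psi$ be an automorphism of $P$ that preserves $D_m$ for all $m\ge0$. Extend it linearly to $\sln$ by requiring, for $m>0$, that $\psi(D_{-m})=D_{-m}$ and
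\begin{equation}\label{dual}
K(\psi x,\psi y)=K(x,y),\qquad x\in D_m,\ y\in D_{-m}.
\end{equation}
Then $\psi$ is an automorphism of $\sln$.
\end{Lemma}

\begin{proof}
For $x,y\in D_0$, let $t_m(x,y)$ be the trace of $\ad x\ad y$ on $D_m$. By the duality in (c), $t_{-m}=t_m$, so $K=t_0+2\sum_{m>0}t_m$ on $D_0$. The right-hand side is computed inside $P$ and is preserved by $\psi$. Together with \eqref{dual}, this shows that $\psi$ preserves $K$ on all of $\sln$. Consider
\[
\begin{split}
\theta(x,y,z)&=K([\psi x,\psi y],\psi z)-K([x,y],z)\\
&=K([\psi x,\psi y]-\psi[x,y],\psi z).
\end{split}
\]
We must prove that $\theta=0$. By the first expression, $\theta$ is alternating, and it vanishes on $D_i\times D_j\times D_k$ unless $i+j+k=0$. By the second, it vanishes whenever two of its arguments lie in $P$. Moreover,
\[
S=\{x\mid\theta(x,\cdot,\cdot)=0\}=\{x\mid\psi\circ\ad x\circ\psi^{-1}=\ad(\psi x)\}
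\]
is a subalgebra, since for $x,y\in S$ we have
\[
\psi\circ\ad[x,y]\circ\psi^{-1}=\ad[\psi x,\psi y]=\ad(\psi[x,y]).
\]

If $i\in\{0,1\}$ and $i+j+k=0$, then $j\ge0$ or $k\ge0$. Hence $S$ contains $D_0+D_1$, and so $S\supset P$ by (a). Thus $\theta$ vanishes as soon as one argument lies in $P$. But among three integers with sum zero, at least one is non-negative. Therefore, $\theta=0$.
\end{proof}

\begin{Lemma}\label{restrict}
Every admissible $G^\#$-grading on $P$ extends to a unique admissible $G^\#$-grading on $\sln$. Two such gradings on $P$ are isomorphic if and only if their extensions are.
\end{Lemma}

\begin{proof}
Let $D_m=\bigoplus_g D_{m,g}$, $m\ge0$, be the given grading. By (c), the only possible extension is the dual decomposition
\[
D_{-m,g}=\{y\in D_{-m}\mid K(D_{m,g'},y)=0\text{ for all }g'\ne g^{-1}\},\qquad m>0.
\]
With this definition, the action of any character of $G$ on $\sln$ satisfies \eqref{dual}. It is an automorphism on $P$, hence on $\sln$ by Lemma \ref{extend}. So the decomposition is a grading.

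An isomorphism between admissible gradings preserves the spaces $D_m$. If it is defined on $\sln$, it therefore restricts to $P$. If it is defined on $P$, it extends to $\sln$ by Lemma \ref{extend}. It then takes the extension of the first grading to an admissible extension of the second, and the latter is unique.
\end{proof}

Lemmas \ref{split} and \ref{restrict} together give the reduction to $\sln$.

\begin{Thm}\label{main}
Let $G$ be an abelian group and $\F$ any field of characteristic $0$. Restricting an admissible grading to $P$ and forgetting the $\Z$-degree defines a bijection from the admissible isomorphism classes of $G^\#$-gradings on $\sln$ onto the isomorphism classes of $G$-gradings on $P$.\qed
\end{Thm}

For the rest of this section, $\F$ is algebraically closed. We recall the classification of gradings on $\sln$ by an abelian group $H$ (\cite{BK2010}, \cite[Theorem 3.53]{EK2013}), using the parameters of \cite[Theorem 45]{BKE2018} as in \cite{KY2019}. For a finite subgroup $T\subset H$ and a finitely supported function $\kappa:H/T\to\Z_{\ge0}$, write
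\[
|\kappa|=\sum_x\kappa(x),\qquad(u\kappa)(x)=\kappa(u^{-1}x)\quad(u\in H),\qquad\bar\kappa(x)=\kappa(x^{-1}).
\]

A grading of \emph{Type I} has parameters $(T,\beta,\kappa)$, where $\beta$ is a non-degenerate alternating bicharacter on $T$ and $\ell|\kappa|=n$ for $\ell=\sqrt{|T|}$. It is the restriction of the grading on $M_n=M_{|\kappa|}\otimes M_\ell$ given by $\deg(E_{pq}\otimes X_t)=u_ptu_q^{-1}$. Here the tuple $(u_p)$ has $\kappa(x)$ entries in each coset $x$, and $\{X_t\}_{t\in T}$ is a basis of $M_\ell$ with $X_tX_{t'}=\beta(t,t')X_{t'}X_t\in\F^\times X_{tt'}$.

A grading of \emph{Type II} requires $n>2$ and has parameters $(T,\beta,u_0,\kappa)$. Here $T$ is an elementary $2$-group, $\beta$ is an alternating bicharacter on $T$ whose radical $\langle f\rangle$ has order $2$, $u_0\in H$, and $\ell|\kappa|=n$ for $\ell=\sqrt{|T|/2}$. The construction fixes, for each $(T,\beta)$, a quadratic form $\eta:T\to\{\pm1\}$ with polarization $\beta$ and $\eta(f)=-1$, and the parameters must satisfy:
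\begin{enumerate}
\item[(i)] $\kappa(x)=\kappa(u_0^{-1}x^{-1})$ for all $x\in H/T$;
\item[(ii)] $\kappa(uT)$ is even if $u_0u^2\in T$ and $\eta(u_0u^2)=-1$.
\end{enumerate}
All we need from the construction is that the coarsening to $H/\langle f\rangle$ is the Type I grading given by $T/\langle f\rangle$, the bicharacter induced by $\beta$, and $\kappa$.

\begin{Thm}[{\cite{BK2010,EK2013,BKE2018}}]\label{simple}
Every $H$-grading on $\sln$ is isomorphic to one of Type I or one of Type II, but not both. Two sets of parameters of the same type give isomorphic gradings if and only if $T'=T$ and, for some $u\in H$,
\begin{enumerate}
\item[(I)] $(\beta',\kappa')=(\beta,u\kappa)$, or $n>2$ and $(\beta',\kappa')=(\beta^{-1},u\bar\kappa)$, in Type I;
\item[(II)] $(\beta',u_0',\kappa')=(\beta,u^{-2}u_0,u\kappa)$, in Type II.
\end{enumerate}
\end{Thm}

Now take $H=G^\#$. The finite group $T$ lies in $G$, so $\kappa$ amounts to the functions $\kappa_i(x)=\kappa(-i,x)$ on $G/T$, for $i\in\Z$. Call $\kappa$ \emph{normalized} if $\ell|\kappa_i|=n_i$ for $1\le i\le s$. In this case, all other $\kappa_i$ are zero.

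\begin{Cor}\label{list}
Let $G$ be abelian and $\F$ algebraically closed of characteristic $0$. With $T\subset G$, $\beta$, $\ell$ and $\eta$ as above for each type, and with functions $\kappa_i:G/T\to\Z_{\ge0}$ satisfying $\ell|\kappa_i|=n_i$, the isomorphism classes of $G$-gradings on $P$ form two disjoint families.
\begin{enumerate}
\item[(I)] Type I has parameters $(T,\beta,(\kappa_1,\ldots,\kappa_s))$. Two sets of parameters give the same class if and only if $T'=T$ and, for some $g\in G$, either $\beta'=\beta$ and $\kappa_i'=g\kappa_i$ for all $i$, or $n>2$, $\beta'=\beta^{-1}$ and $\kappa_i'=g\overline{\kappa_{s+1-i}}$ for all $i$.
\item[(II)] Type II requires $n>2$ and has parameters $(T,\beta,g_0,(\kappa_1,\ldots,\kappa_s))$, with $g_0\in G$, subject to:
\begin{enumerate}
\item[(i$'$)] $\kappa_i(x)=\kappa_{s+1-i}(g_0^{-1}x^{-1})$ for all $i$ and $x$, which forces $n_i=n_{s+1-i}$;
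\item[(ii$'$)] for odd $s$, $\kappa_{(s+1)/2}(gT)$ is even if $g_0g^2\in T$ and $\eta(g_0g^2)=-1$.
\end{enumerate}
Two sets of parameters give the same class if and only if $T'=T$, $\beta'=\beta$ and, for some $g\in G$, $g_0'=g^{-2}g_0$ and $\kappa_i'=g\kappa_i$ for all $i$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem \ref{main}, we have to select the admissible classes in Theorem \ref{simple}. In both types, the coarsening to $\Z$ is given by $\ad h'$, where $h'$ is traceless and differs by a scalar from a diagonal matrix with $\ell|\kappa_i|$ entries equal to $-i$, for each $i\in\Z$. The class is admissible exactly when an automorphism of $\sln$ takes $h'$ to $h$. These automorphisms are the maps $x\mapsto vxv^{-1}$ and $x\mapsto-vx^{\mathsf T}v^{-1}$ \cite[Chapter IX]{Jac1979}. So the condition is that $h'$ or $-h'$ be similar to $h$, that is, some translate of $\kappa$ or of $\bar\kappa$ be normalized.

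The second alternative can be dropped. For $n=2$, the matrices $h'$ and $-h'$ are similar. In Type I with $n>2$, we may replace $(\beta,\kappa)$ by $(\beta^{-1},\bar\kappa)$. In Type II, (i) says that $\bar\kappa=u_0\kappa$. Thus a class is admissible if and only if it has parameters with $\kappa$ normalized.

Let $\kappa$ be normalized and, in Type II, write $u_0=(a,g_0)$. Condition (i) reads $\kappa_i(x)=\kappa_{a-i}(g_0^{-1}x^{-1})$. Since $\kappa_i\ne0$ exactly for $1\le i\le s$, it is equivalent to $a=s+1$ together with (i$'$). For $u=(-i,g)$ we then have $u_0u^2=(s+1-2i,g_0g^2)$, so (ii) becomes (ii$'$). Finally, for $u=(b,g)$,
\[
(u\kappa)_i=g\kappa_{i+b},\qquad(u\bar\kappa)_i=g\overline{\kappa_{-i-b}}.
\]
So $u\kappa$ can be normalized only if $b=0$, and $u\bar\kappa$ only if $b=-s-1$. Substituting these values in Theorem \ref{simple} gives the isomorphism conditions.
\end{proof}

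\section{Commutativity of the support}\label{support}

We return to an arbitrary field of characteristic $0$ and allow $G$ to be any group. The proof rests on one property of the ungraded algebra $P$.

\begin{Lemma}\label{ideal}
An ideal $I$ of $P$ that is not contained in $J^2$ contains its centralizer in $P$.
\end{Lemma}

\begin{proof}
If $s=1$, then $P$ is simple and $I=P$. Let $s>1$. At least one of $I\cap D_0$ and $I\cap D_1$ is non-zero, so $I\cap D_1\ne0$ by (b). Choose $y\in I\cap D_1$ with a non-zero entry $y_{pq}$, say in the block $(i,i+1)$, and put $d=n_1+\cdots+n_i$. Scalar matrices are central, so $I$ is stable under brackets with upper block-triangular matrices of any trace. For $p'\le d<q'$, the matrix units $E_{p'p}$ and $E_{qq'}$ are upper block-triangular, and
\[
[E_{pp},[y,E_{qq}]]=y_{pq}E_{pq},\qquad[[E_{p'p},E_{pq}],E_{qq'}]=E_{p'q'}.
\]
Hence $I$ contains all matrices $\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right)$ with $z$ of size $d\times(n-d)$. If an element $\left(\begin{smallmatrix}u&w\\0&v\end{smallmatrix}\right)$ of $P$ commutes with them, then $uz=zv$ for all $z$. By (b) and the trace condition, $u=0$ and $v=0$, so this element lies in $I$.
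\end{proof}

\begin{Thm}\label{comm}
Over a field of characteristic $0$, any grading $P=\bigoplus_{g\in G}P_g$ by a group $G$ has its support in an abelian subgroup of $G$.
\end{Thm}

\begin{proof}
We may assume that the support generates $G$. Take $g$ with $P_g\not\subset J^2$, let $C$ be its centralizer in $G$, and put
\[
A=\bigoplus_{c\in C}P_c,\qquad B=\bigoplus_{b\notin C}P_b,\qquad I=\{x\in A\mid[x,B]=0\}.
\]
Since $C$ is a subgroup, $[A,A]\subset A$ and $[A,B]\subset B$. The Jacobi identity gives $[I,A]\subset I$, and $[I,B]=0$, so $I$ is an ideal of $P$. It contains $P_g$, because anticommutativity gives $[P_g,P_b]\subset P_{gb}\cap P_{bg}=0$ for $b\notin C$. Now $B$ centralizes $I$, so $B\subset I\subset A$ by Lemma \ref{ideal}. Hence $B=0$, which means that $g$ is central in $G$.

Let $S$ be the sum of the components whose degrees are central in $G$. It is a subalgebra, and we have just shown that $S+J^2=P$. Thus the subalgebra $N=S\cap J$ satisfies $N+J^2=J$. Taking $m$-fold brackets gives $J^m\subset N+J^{m+1}$ for all $m\ge1$, and so $J=N\subset S$, as $J^s=0$. Therefore, $S=P$, and $G$ is generated by central elements.
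\end{proof}

Isomorphic gradings have the same support. Hence two gradings on $P$ by an arbitrary group are isomorphic if and only if their supports generate the same subgroup, necessarily abelian, and they are isomorphic as gradings by that subgroup. The last condition is decided by Theorem \ref{main} and, over an algebraically closed field, by Corollary \ref{list}. This completes the classification.

\end{document}
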